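\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\var}[1]{\mathrm{Var}\left(#1\right)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[A short proof of the Kiro--Nishry lower bound]
{A short proof of the Kiro--Nishry lower bound for zeros of Gaussian Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiro and Nishry bounded from below the variance of the number of zeros
of an arbitrary entire Gaussian Taylor series in large disks. We deduce
their theorem from the formula for the \emph{expected} number of zeros,
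by halving the variance of one coefficient at a time and applying
Bessel's inequality. The proof needs neither the Wiman--Valiron theory
nor a formula for the variance, and it evaluates the covariance function
only on the positive axis.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a Gaussian analytic function tend to repel each other, and
their number in a large disk often fluctuates much less than it would
for independent points (see the book \cite{HKPV}). Kiro and Nishry
\cite{KN} found a limit on how small these fluctuations can be, valid for
every entire Taylor series with independent complex Gaussian
coefficients. The purpose of this note is to give an elementary proof of
their result.

Let $\xi_0,\xi_1,\dots$ be independent random variables with density
$\pi^{-1}e^{-|z|^2}$ on $\mathbb{C}$, let $a_n\ge0$, and put
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n,\qquad G(z)=\sum_{n\ge0}a_n^2z^n.
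\]
Throughout, the \emph{covariance function} $G$ is entire and is not a
polynomial. Then $f$ is almost surely entire, and is called a
\emph{Gaussian entire function}. We write $n_f(r)$ for the number of its
zeros in $\{|z|\le r\}$, counted with multiplicity, and set
\[
a(r)=\frac{rG'(r)}{G(r)},\qquad b(r)=ra'(r).
\]
All that we need to know about the zeros is the Edelman--Kostlan formula
\cite{EK},
\begin{equation}\label{eq:EK}
\ex{n_f(r)}=a(r^2),\qquad r>0.
\end{equation}
Its derivation from Jensen's formula is recalled in
Appendix~\ref{sec:mean}.

The bounds below concern large $r$. The notation $g_1\gtrsim_Lg_2$ means
that, for some $c>0$, the inequality $g_1(r)\ge cg_2(r)$ holds for all
$r\ge1$ outside a set $E$ of \emph{finite logarithmic measure}, that is,
with $\int_E\dd r/r<\infty$.

\begin{thm}[{Kiro and Nishry \cite[Theorem 1.1]{KN}}]\label{thm:main}
Let $f$ be a Gaussian entire function whose covariance function is
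transcendental, and let $\veps>0$. Then
\[
\var{n_f(r)}\gtrsim_L\frac{b^2(r^2)}{a(r^2)^{\frac32+\veps}}.
\]
When $b$ is non-decreasing, we also have
\[
\var{n_f(r)}\gtrsim_L\sqrt{b(r^2)}.
\]
\end{thm}

\begin{rem}
For well-behaved $G$ the variance is asymptotic to a constant multiple
of $\sqrt{b(r^2)}$ (see \cite[Section 4]{KN}), so the order of the second
bound cannot be improved.
\end{rem}

Our starting point is an inequality that has no exceptional set.

\begin{thm}\label{thm:bessel}
For every Gaussian entire function $f$ and every $r>0$,
\[
\var{n_f(r)}\ge\frac34\sum_{n\ge0}\bigl(n-a(r^2)\bigr)^2p_n^2,
\qquad\text{where }\ p_n=\frac{a_n^2r^{2n}}{G(r^2)}.
\]
\end{thm}

The same sum with $p_n$ in place of $p_n^2$ equals $b(r^2)$. We compare
the two sums by the Cauchy--Schwarz inequality, after checking that for
most $r$ only the indices near $a(r^2)$ matter. This proves
Theorem~\ref{thm:main}, except for its first part at radii where
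$b(r^2)<1$. There it is enough to use that $n_f(r)$ is an integer.

\subsection{Background and related results}

The asymptotics of the variance for $G(z)=e^z$ go back to Forrester and
Honner \cite{FH}. For general $G$, the only earlier proof of
Theorem~\ref{thm:main} that we know of is the one in \cite{KN}. It starts
from an exact integral formula for the variance \cite[p.~195]{Kahane},
and estimates the integrand through an expansion of $\log G(e^\tau)$ in
small complex disks. That expansion is obtained by approximating with
exponential polynomials, and, when $b$ is not monotone, it relies on the
Wiman--Valiron theory \cite{Hayman}. None of these steps appears here. We
do keep two devices that Kiro and Nishry use for monotone $b$
\cite[Sections 3.1 and 3.2]{KN}: the removal of the ends of level
intervals, in the spirit of Borel's growth lemma, and an exponential
moment bound for the distribution $(p_n)$. The use of this distribution
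in the study of entire functions is due to Rosenbloom \cite{Rosenbloom}.

The proof of Theorem~\ref{thm:bessel} follows the principle of Hammersley
\cite{Hammersley} and of Chapman and Robbins \cite{CR}, that a statistic
whose mean responds to a mild change of measure must fluctuate. Adding up
the contributions of independent coordinates is also a known technique;
see Wehr and Aizenman \cite{WA}, and the related method of Chatterjee
\cite{Chatterjee}. Nazarov, Sodin, and Volberg \cite[Section 5]{NSV}
changed the variances of the Taylor coefficients in order to bound from
below the probability of a large fluctuation when $G(z)=e^z$. The sum in
Theorem~\ref{thm:bessel} is the contribution of the second Wiener chaos
to the variance, which Buckley and Nishry \cite{BN} studied for
hyperbolic Gaussian analytic functions. In particular, the inequality
itself can also be read off from known formulas
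(Remark~\ref{rem:Kahane}). What we add is its derivation from
\eqref{eq:EK} alone, and the deduction of Theorem~\ref{thm:main} from it.

\section{Definitions and Preliminaries}

As in \cite{KN}, we work with the variable $t$ given by $e^t=r^2$, and
write
\[
H(t)=G(e^t),\qquad A(t)=\frac{H'(t)}{H(t)}=a(r^2),\qquad
B(t)=A'(t)=b(r^2).
\]
We also put $V(t)=\var{n_f(r)}$, and omit the argument $t$ when it is
fixed. A set of values of $t$ of finite Lebesgue measure corresponds to a
set of radii of finite logarithmic measure.

Differentiating $H$ term by term shows that the weights
$p_n=a_n^2e^{nt}/H(t)$ satisfy
\begin{equation}\label{eq:moments}
\sum_np_n=1,\qquad\sum_nnp_n=A,\qquad\sum_n(n-A)^2p_n=B.
\end{equation}
Infinitely many $a_n$ are non-zero. Hence $B>0$, and each fixed $p_n$
tends to $0$ as $t\to\infty$. It follows that $A$ is strictly increasing
and tends to infinity.

\section{Halving the variance of one coefficient - proof of
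Theorem~\ref{thm:bessel}}

Fix $r$ and put $N=n_f(r)$. We may assume that $V<\infty$. The random
variables
\[
W_n=2e^{-|\xi_n|^2},\qquad n\ge0,
\]
are independent and uniformly distributed on $[0,2]$, so the system
$\{\sqrt3\,(W_n-1)\}$ is orthonormal.

Weighting the probability measure by $W_n$ changes the density of $\xi_n$
to $2\pi^{-1}e^{-2|z|^2}$, which is the density of $\xi_n/\sqrt2$, and
does not affect the other coefficients or their independence. Thus
$\ex{NW_n}$ is the expected number of zeros for the covariance function
$G(z)-\frac12a_n^2z^n$. Applying \eqref{eq:EK} to this function and to
$G$, we get
\[
\ex{(N-A)(W_n-1)}=\ex{NW_n}-A
=\frac{A-\frac12np_n}{1-\frac12p_n}-A=\frac{(A-n)p_n}{2-p_n}.
\]
By Bessel's inequality,
\[
V\ge3\sum_n\frac{(n-A)^2p_n^2}{(2-p_n)^2}\ge\frac34\sum_n(n-A)^2p_n^2,
\]
as claimed.\qed

\begin{rem}\label{rem:Kahane}
For comparison only, put $\varphi(\theta)=\sum_np_ne^{i(n-A)\theta}$. The
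variance formula in \cite[Appendix A]{KN} can be written as
\[
V=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{|\varphi'(\theta)|^2}{1-|\varphi(\theta)|^2}\,\dd\theta.
\]
Dropping the denominator and using Parseval's identity gives
Theorem~\ref{thm:bessel} with $1$ in place of $\frac34$. The upper bound
$V\le B$ of \cite[Theorem 1.2]{KN} is also immediate from this form,
since by the Cauchy--Schwarz inequality
\[
|\varphi'(\theta)|^2
=\Bigl|\sum_np_n(n-A)\bigl(e^{i(n-A)\theta}-\varphi(\theta)\bigr)\Bigr|^2
\le B\bigl(1-|\varphi(\theta)|^2\bigr).
\]
\end{rem}

\section{Lower bound for the variance - proof of Theorem~\ref{thm:main}}

Both parts of the theorem use the next lemma, with different choices of
the scale $K$.

\begin{lem}\label{lem:window}
Suppose that $t\in\mathbb{R}$, $K\ge1$, and $s\ge2$ satisfy
\[
\text{\rm(i)}\quad|A(t\pm1/K)-A(t)|\le7K,\qquad\qquad
\text{\rm(ii)}\quad B(t)\ge4e^7s^2e^{-s}K^2.
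\]
Then
\[
V(t)\ge\frac{B^2(t)}{16\,(sK)^3}.
\]
\end{lem}

\begin{proof}
Since $A$ is increasing, (i) gives, for $\lambda=\pm1/K$,
\[
\sum_np_ne^{\lambda(n-A(t))}=e^{-\lambda A(t)}\frac{H(t+\lambda)}{H(t)}
=\exp\left(\int_t^{t+\lambda}\bigl(A(u)-A(t)\bigr)\,\dd u\right)\le e^7.
\]
The function $x^2e^{-x}$ decreases for $x\ge2$, so by the last estimate
and (ii),
\[
\sum_{|n-A|>sK}(n-A)^2p_n\le s^2e^{-s}K^2\sum_np_ne^{|n-A|/K}
\le2e^7s^2e^{-s}K^2\le\frac B2.
\]
At most $2sK+1\le3sK$ indices remain. By \eqref{eq:moments}, the
Cauchy--Schwarz inequality, and Theorem~\ref{thm:bessel},
\[
\frac{B^2}4\le\Bigl(\sum_{|n-A|\le sK}(n-A)^2p_n\Bigr)^2
\le3(sK)^3\sum_n(n-A)^2p_n^2\le4(sK)^3\,V.\qedhere
\]
\end{proof}

\subsection{Normal values of \texorpdfstring{$t$}{t}}

Suppose that a half-line is partitioned into intervals $T_\ell$, which
may be empty or unbounded, and that we are given numbers $K_\ell\ge1$
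with $\sum_\ell1/K_\ell<\infty$. Call $t\in T_\ell$ \emph{normal} if both
points $t\pm1/K_\ell$ belong to $T_\ell$. The other points of $T_\ell$
form a set of measure at most $2/K_\ell$. Hence all points of the
half-line are normal, apart from a set of finite measure.

\subsection{Proof of the second part of Theorem~\ref{thm:main}}

Since $B$ is non-decreasing, the sets
\[
T_0=\{t\ge0:B(t)<4\},\qquad
T_\ell=\{t\ge0:4^\ell\le B(t)<4^{\ell+1}\},\quad\ell\ge1,
\]
are intervals that partition $[0,\infty)$. Take $K_\ell=2^\ell$ and
$\beta=\min\{1,B(0)\}>0$, so that
\[
\beta K_\ell^2\le B\le4K_\ell^2\qquad\text{on }T_\ell.
\]
Fix $s\ge2$ with $4e^7s^2e^{-s}\le\beta$. Let $t\in T_\ell$ be normal,
and put $K=K_\ell$. The upper bound on $B=A'$ gives (i), and the lower
bound gives (ii). By Lemma~\ref{lem:window},
\[
V\ge\frac{B^2}{16s^3K^3}\ge\frac{\beta^{3/2}}{16s^3}\sqrt B
\]
at every normal $t$, as required.\qed

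\subsection{Proof of the first part of Theorem~\ref{thm:main}}

We show that $V\ge B^2/A^{\frac32+\veps}$ on the half-line
$T=\{t\ge0:A(t)\ge1\}$, outside a set of finite measure.

\subsubsection{Points where $B\ge1$}

Choose $q\in(2,3]$ so close to $2$ that $3(1-1/q)<\frac32+\veps$, and put
\[
T_\ell=\{t\ge0:\ell^q\le A(t)<(\ell+1)^q\},\qquad K_\ell=\ell^{q-1},
\qquad\ell\ge1.
\]
These intervals partition $T$, and $\sum_\ell1/K_\ell<\infty$. Let
$t\in T_\ell$ be normal with $B(t)\ge1$, and take $K=K_\ell$ and
$s=3\log K$. Condition (i) holds because
\[
(\ell+1)^q-\ell^q\le\ell^q\bigl((1+1/\ell)^3-1\bigr)\le7K.
\]
As $t\to\infty$ we have $K\to\infty$ and
$s^2e^{-s}K^2=9K^{-1}\log^2K\to0$. So for large $t$ we have $s\ge2$, and
(ii) holds as well. Since $K\le A^{1-1/q}$, Lemma~\ref{lem:window} and
the choice of $q$ give, for all sufficiently large such $t$,
\[
V\ge\frac{B^2}{16\,(3K\log K)^3}\ge\frac{B^2}{A^{\frac32+\veps}}.
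\]

\subsubsection{Points where $B<1$}

Put $w(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$.
Both $N=n_f(r)$ and $m=\lfloor A\rfloor$ are integers, and $\ex N=A$.
This gives the standard inequality
\begin{equation}\label{eq:integer}
V-w(A)=\ex{(N-m)(N-m-1)}\ge0.
\end{equation}
Let $\psi(x)=\bigl(x^{\frac32+\veps}w(x)\bigr)^{2/3}$, and note that
$\psi(A(t))>0$ for all but countably many $t\in T$. Since $B=A'$, the
measure of the set $E=\{t\in T:B(t)>\psi(A(t))\}$ is at most
\[
\int_T\frac{A'(t)}{\psi(A(t))}\,\dd t\le\int_1^\infty\frac{\dd x}{\psi(x)}
\le\sum_{k\ge1}\frac1{k^{1+2\veps/3}}
\int_0^1\frac{\dd u}{\bigl(u(1-u)\bigr)^{2/3}}<\infty.
\]
If $t\in T\setminus E$ and $B(t)<1$, then by \eqref{eq:integer}
\[
B^2\le B^{3/2}\le A^{\frac32+\veps}\,w(A)\le A^{\frac32+\veps}\,V.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{The formula for the expectation}\label{sec:mean}

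We include the usual proof of \eqref{eq:EK} (cf.\
\cite[Section 2.4]{HKPV}). For $0<r_1<r_2$, Jensen's formula gives
\[
\int_{r_1}^{r_2}n_f(r)\,\frac{\dd r}r=\frac1{2\pi}\int_{-\pi}^{\pi}
\Bigl(\log|f(r_2e^{i\theta})|-\log|f(r_1e^{i\theta})|\Bigr)\,\dd\theta.
\]
For $z\ne0$, the random variable $\log|f(z)|-\frac12\log G(|z|^2)$ has
the same law as $\log|\xi_0|$, which is integrable. By Fubini's theorem,
\[
\int_{r_1}^{r_2}\ex{n_f(r)}\frac{\dd r}r
=\frac12\log\frac{G(r_2^2)}{G(r_1^2)}
=\int_{r_1}^{r_2}a(r^2)\,\frac{\dd r}r.
\]
Hence \eqref{eq:EK} holds for almost every $r$. Its left-hand side is
non-decreasing and its right-hand side is continuous, so it holds for
every $r>0$.

\begin{thebibliography}{99}

\bibitem{BN}
J.~Buckley and A.~Nishry, \emph{Gaussian complex zeroes are not always
normal: limit theorems on the disc}, Probab. Math. Phys. \textbf{3}
(2022), 675--706; arXiv:2104.12598.

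\bibitem{CR}
D.~G. Chapman and H.~Robbins, \emph{Minimum variance estimation without
regularity assumptions}, Ann. Math. Statist. \textbf{22} (1951),
581--586.

\bibitem{Chatterjee}
S.~Chatterjee, \emph{A general method for lower bounds on fluctuations of
random variables}, Ann. Probab. \textbf{47} (2019), 2140--2171.

\bibitem{EK}
A.~Edelman and E.~Kostlan, \emph{How many zeros of a random polynomial
are real?}, Bull. Amer. Math. Soc. (N.S.) \textbf{32} (1995), 1--37.

\bibitem{FH}
P.~J. Forrester and G.~Honner, \emph{Exact statistical properties of the
zeros of complex random polynomials}, J. Phys. A \textbf{32} (1999),
2961--2981.

\bibitem{Hammersley}
J.~M. Hammersley, \emph{On estimating restricted parameters}, J. Roy.
Statist. Soc. Ser. B \textbf{12} (1950), 192--240.

\bibitem{Hayman}
W.~K. Hayman, \emph{The local growth of power series: a survey of the
Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

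\bibitem{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Zeros of
Gaussian analytic functions and determinantal point processes},
University Lecture Series, vol.~51, Amer. Math. Soc., 2009.

\bibitem{Kahane}
J.-P. Kahane, \emph{Some random series of functions}, second ed.,
Cambridge University Press, 1985.

\bibitem{KN}
A.~Kiro and A.~Nishry, \emph{Fluctuations for zeros of Gaussian Taylor
series}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 1172--1203. Our
references follow the numbering of arXiv:1911.13051.

\bibitem{NSV}
F.~Nazarov, M.~Sodin, and A.~Volberg, \emph{The
Jancovici--Lebowitz--Manificat law for large fluctuations of random
complex zeroes}, Comm. Math. Phys. \textbf{284} (2008), 833--865;
arXiv:0707.3863.

\bibitem{Rosenbloom}
P.~C. Rosenbloom, \emph{Probability and entire functions}, Studies in
mathematical analysis and related topics, Stanford University Press,
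1962, pp.~325--332.

\bibitem{WA}
J.~Wehr and M.~Aizenman, \emph{Fluctuations of extensive functions of
quenched random couplings}, J. Statist. Phys. \textbf{60} (1990),
287--306.

\end{thebibliography}

\end{document}
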